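\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lsa}{\mathrm{LSA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\title[Reconstructing networks of any level from dense sets]{The complexity of reconstructing phylogenetic networks of any level from dense sets of subnetworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{$m$-net} is a rooted phylogenetic network with $m$ leaves. We study the problem of assembling a binary network from smaller ones. If every three taxa occur together in some input network, we show that the level-$k$ networks displaying the input can be counted, and one of them constructed, in $2^{O(k\log k)}$ times polynomial time. We then show that the dependence on the level is unavoidable. For every $m\geq 2$, it is NP-complete to decide whether a set containing one $m$-net for each choice of $m$ taxa is displayed by a binary network, even if the $m$-nets have bounded size. Under the Exponential Time Hypothesis, the factor $2^{O(k\log k)}$ cannot be lowered to $2^{o(k)}$. Finally, for every $m\geq 3$, it is coNP-complete to decide whether a network is determined by its $m$-nets, and the networks that are so determined cannot all be reconstructed in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
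\end{abstract}

\maketitle

\section{Introduction}

Hybridization, recombination and gene transfer cause lineages to merge, and histories with such events are described by phylogenetic networks. Large networks are difficult to estimate directly from data. One strategy is therefore to estimate networks on a few taxa at a time and then to assemble them. For trees this works very well: a rooted tree is determined by its three-leaf subtrees, and the \textsc{Build} algorithm~\cite{aho} assembles rooted trees in polynomial time.

Huber and Moulton~\cite{HM} introduced the corresponding pieces for networks. These are the subnetworks on three leaves, or \emph{trinets}. Subnetworks on two leaves are \emph{binets}, and those on $m$ leaves are \emph{$m$-nets}. Trinets determine, or \emph{encode}, networks of level~1~\cite{HM}, level-2 and tree-child networks~\cite{IM}, and orchard networks~\cite{ST}. All of these can be reconstructed from their trinets in polynomial time~\cite{HM,IKMN,ST}, and trinets are the basis of the program TriLoNet~\cite{trilonet}. On the other hand, some level-3 networks are not encoded by their trinets~\cite{IKMN}, and for no $m$ are all networks encoded by their $m$-nets~\cite{info}.

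Huber, van Iersel, Moulton, Scornavacca and Wu~\cite{HIMSW} considered arbitrary sets of trinets. They proved that finding a level-1 network for such a set is NP-hard, and they asked for algorithms that construct level-$k$ networks from $m$-nets. Their hardness proof uses inputs in which most trinets are missing. The case in which nothing is missing, which is the one that arises when a subnetwork is estimated for each small set of taxa, has remained open beyond the classes above. Already for level~3, a polynomial-time algorithm was asked for in~\cite{IKMN}. For dense sets of triplets, which are trees, such algorithms are known for every fixed level, with an exponent that grows with the level~\cite{TH}. For binets, compatibility is polynomial-time solvable at level~1, and it is at least as hard as graph isomorphism if nonbinary binets are allowed~\cite{binets}.

In this paper we determine the complexity of the dense problem for binary networks of all levels, up to a logarithmic factor in the exponent. Section~\ref{sec:prelim} contains the definitions, and a bound on the size of supernetworks that places the general problem in NP. In Section~\ref{sec:read} we show how three features of a network can be read from its trinets. We use these in Section~\ref{sec:alg} to construct and count level-$k$ networks in $2^{O(k\log k)}$ times polynomial time (see Theorem~\ref{thm:fpt}). The input can be any collection of networks in which every three taxa occur together, and it need not have a unique solution. The algorithm builds on the decomposition theorems of van Iersel and Moulton~\cite{IM} and on the familiar idea of shortening chains of leaves~\cite{AS}.

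In Section~\ref{sec:hard} we show that, without a bound on the level, complete and error-free information is not enough. For every $m\geq2$, it is NP-complete to decide whether a complete set of $m$-nets of bounded size is displayed by a network (see Theorem~\ref{thm:np}). For $m\geq 3$, the networks displaying our set correspond bijectively to the satisfying assignments of a circuit. It follows that recognising the networks that are encoded by their $m$-nets is coNP-complete, and that reconstructing them is intractable (see Theorem~\ref{thm:enc}). So the list of encoded classes above cannot be completed to an efficiently testable characterisation unless $\mathrm{P}=\mathrm{NP}$. Like the examples in~\cite{info}, our construction hides a parity from small sets of leaves. It does so with twisted rings, in the spirit of Cai, F\"urer and Immerman~\cite{CFI}. Section~\ref{sec:concl} lists some open problems.

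\section{Preliminaries}\label{sec:prelim}

All networks in this paper are rooted and binary. That is, a \emph{network} on a finite set $X$ of taxa is a directed acyclic graph without parallel arcs that has a single root and whose leaves are the elements of~$X$. Unless it is a single vertex, its root has outdegree two and every other vertex has (indegree, outdegree) equal to $(1,2)$, $(2,1)$ or $(1,0)$. Vertices of outdegree two are \emph{tree vertices} and vertices of indegree two are \emph{reticulations}. A network with $n$ leaves and $r$ reticulations has $n+r-1$ tree vertices. It is \emph{level-$k$} if each biconnected component has at most $k$ reticulations. A \emph{cherry} is a pair of leaves with the same parent. We write $\cL(N)$ for the leaf set of~$N$.

Networks are \emph{equivalent} if there is an isomorphism between them that fixes the leaves, and we count networks up to equivalence. Since degrees are bounded, equivalence can be tested in polynomial time~\cite{luks}.

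Paths are directed. If there is a path from $u$ to $v$, possibly with $u=v$, then $u$ is \emph{above} $v$ and $v$ is \emph{below}~$u$. A vertex is above a set if it is above at least one of its elements. A \emph{stable ancestor} of a set $Y$ of vertices lies on all paths from the root to~$Y$, and $\lsa(Y)$ is the lowest one. For a reticulation $r$, let $d(r)$ be its lowest stable ancestor other than $r$ itself. The vertex $\lsa(Y)$ is the lowest common ancestor of $Y$ in the dominator tree of~$N$. Hence, if $x\in Y\subseteq X$ and $|Y|\geq2$, then $\lsa(Y)=\lsa(x,y)$ for some $y\in Y$. A network is \emph{recoverable} if $\lsa(X)$ is its root.

A \emph{pendant subnetwork} consists of all vertices below the head of a cut-arc. If a tree vertex other than the root is a stable ancestor of every leaf below it, then it is the root of a pendant subnetwork. Given a network $Q$ with a distinguished leaf $\alpha$, we write $Q\circ P$ for the result of replacing $\alpha$ by a network~$P$. Its level is the maximum of the levels of $Q$ and~$P$.

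For nonempty $Y\subseteq X$ we define a network $N\up Y$ as follows. Add a new vertex with an arc to the root, and delete all vertices that are not above~$Y$. Then \emph{reduce} the graph: as long as possible, suppress a vertex of indegree and outdegree one, or merge two parallel arcs. Finally, delete the new vertex. Any two available reduction steps commute, so their order is irrelevant. We regard the vertices of $N\up Y$ as vertices of~$N$. For $|Y|\geq2$, the \emph{restriction} $N|Y$ is the part of $N\up Y$ below $\lsa(Y)$. This agrees with the definition in~\cite{HIMSW}.

A reduction step preserves paths between the remaining vertices, commutes with discarding the vertices that are not above a subset of $Y$, and never merges a cut-arc with another arc. This gives the following.

\begin{observation}\label{obs}
Let $N$ be a network on $X$ and $\emptyset\neq Z\subseteq Y\subseteq X$. Wherever $|$ is used, assume that the set has at least two elements.
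\begin{itemize}
\item[(a)] Passing to $N\up Y$ or $N|Y$ preserves $\lsa(Z)$, and preserves which of the remaining vertices are above, or are stable ancestors of, which others.
\item[(b)] $(N\up Y)\up Z=N\up Z$ and $(N|Y)|Z=N|Z$. Every vertex of $(N|Y)\up Z$ belongs to $N\up Z$, and these networks are equal if $\lsa(Y)$ is the root.
\item[(c)] Let $N=Q\circ P$ and $A=\cL(P)$. If $Y\subseteq A$ then $N|Y=P|Y$, and if $Y\cap A=\emptyset$ then $N|Y=Q|Y$. If $Y$ meets $A$ then, with $Y'=(Y\setminus A)\cup\{\alpha\}$,
\[
N\up Y=(Q\up Y')\circ(P\up (Y\cap A)),
\]
and $N|Y=(Q|Y')\circ(P\up (Y\cap A))$ provided that $Y\not\subseteq A$.
\end{itemize}
\end{observation}

Let $\cN$ be a set of networks, each with at least two leaves, and let $X$ be the union of their leaf sets. We say that $N$ \emph{displays} $\cN$ if $N|\cL(M)$ is equivalent to $M$ for all $M\in\cN$. A \emph{solution} of $\cN$ is a recoverable network on $X$ that displays~$\cN$. If $N$ displays $\cN$, then $N|X$ is a solution of no larger level. We call $\cN$ \emph{dense} if every set of at most three taxa lies in the leaf set of some member. It is a \emph{complete set of $m$-nets} if it consists of exactly one network on each $m$-element subset of~$X$. A recoverable network is \emph{encoded} by its $m$-nets if it is the only solution of the complete set of $m$-nets that it displays.

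The next lemma controls what a reduction can destroy.

\begin{lemma}\label{lem:survive}
Let $N$ be a network on $X$ and $Y\subseteq X$.
\begin{itemize}
\item[(a)] If $r$ is a reticulation above $Y$ and some path from $d(r)$ to $Y$ avoids $r$, then $r$ belongs to $N\up Y$.
\item[(b)] If both children of a tree vertex are above $Y$, but not above the same leaves of $Y$, then it belongs to $N\up Y$.
\item[(c)] If $N$ is recoverable, $|X|\geq2$ and $r$ is a reticulation above a leaf $x$, then $r$ belongs to $N|\{x,y\}$ for some leaf~$y$.
\end{itemize}
\end{lemma}
\begin{proof}
During the reduction, each arc $(u,v)$ stands for a subgraph of the unreduced graph, which we call its \emph{piece}. Every vertex of the piece lies on a path from $u$ to $v$ in it, and the piece contains all arcs at its vertices other than $u$ and~$v$. A reticulation $r$ above $Y$, or a tree vertex $u$ with both children above $Y$, can only be suppressed after two parallel arcs $(u,r)$ have been merged. The two pieces then contain both arcs leaving $u$ and both arcs entering $r$, and they meet only in $u$ and~$r$. So $u=d(r)$ and every path from $u$ to $Y$ contains~$r$. This proves (a) and~(b).

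For (c), if $r$ belongs to $N\up\{x\}$, choose $y$ such that $\lsa(x,y)$ is the root. Otherwise, consider the two pieces from $d(r)$ to $r$ in the reduction for~$\{x\}$. As $N$ has no parallel arcs, the first step inside these pieces suppressed an inner vertex~$w$. Thus $w$ has a child $w'$ in $N$ that is not above~$x$. Let $y$ be a leaf below~$w'$. A path from $d(r)$ through $w$ and $w'$ to $y$ avoids $r$, so $r$ belongs to $N\up\{x,y\}$ by~(a). Moreover, $\lsa(x,y)$ is above $x$ and lies on every path from the root through $w$ and $w'$ to~$y$. It is therefore above $w$, and hence above~$r$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\cN$ has a solution, then it has one whose number of reticulations is at most the total number of reticulations in the members of~$\cN$. Hence, deciding whether $\cN$ has a solution is in NP.
\end{lemma}
\begin{proof}
Take a solution $N$ with the fewest reticulations, and suppose that a reticulation $r$ belongs to no restriction $N|\cL(M)$ with $M\in\cN$. Delete one arc entering $r$ to obtain a rooted graph $D$. Restrictions of $D$ can be defined as for networks. Let $Y=\cL(M)$. If $r$ is not above $Y$, or is above $\lsa(Y)$, then clearly $D|Y=N|Y$. Otherwise, $r$ disappears in the reduction for $Y$ after two pieces ending in $r$ are merged. Deleting the arc removes exactly one of these pieces from the part of the graph above $Y$, which has the same effect as the merge. So again $D|Y=N|Y$. Thus $D|X$ is a solution with fewer reticulations, a contradiction.
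\end{proof}

\section{Reading structure from the trinets}\label{sec:read}

In this section $N$ is a recoverable network on $X$ with $|X|\geq3$. Each of the three lemmas describes a feature of $N$ that can be computed from its trinets in polynomial time. The first two are variants of the decomposition results in~\cite[Section~3]{IM}, and we prove them in the form that we need.

The \emph{tail} of a leaf $x$ is the largest pendant subnetwork with leaf set~$\{x\}$. It is \emph{trivial} if it is just~$x$.

\begin{lemma}\label{lem:tail}
The tail of $x$ in $N$ is the smallest of the tails of $x$ in the binets $N|\{x,y\}$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs}(c), the tail of $x$ is a pendant subnetwork of each of these binets, and we may assume that it is trivial. We need a binet in which it is still trivial. Let $p$ be the parent of~$x$. If $p$ is a tree vertex, take $y$ below its other child. By Lemma~\ref{lem:survive}(b), $p$ belongs to $N|\{x,y\}$, and we are done.

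Let $p$ be a reticulation. Then $d(p)$ is above some leaf $y\neq x$, since otherwise it would be the root of a nontrivial pendant subnetwork with leaf set $\{x\}$. By Lemma~\ref{lem:survive}(a), $p$ belongs to $N|\{x,y\}$. In this binet, the root of a pendant subnetwork containing $p$ is a stable ancestor of $p$ other than~$p$. It is thus above $d(p)$ in $N$, and so above~$y$.
\end{proof}

For distinct leaves $x,y$, let $A(x,y)$ be the set of leaves that have $\lsa(x,y)$ as a stable ancestor. Call $\{x,y\}$ \emph{closed} if no other leaf is below $\lsa(x,y)$.

\begin{lemma}\label{lem:closed}
The closed pairs and the sets $A(x,y)$ can be read from the trinets. The sets $A(x,y)$ of closed pairs are exactly $X$ and the leaf sets, of size at least two, of pendant subnetworks. If $\{x,y\}$ is closed, then the vertices below $\lsa(x,y)$ form a recoverable network $P$ on $A(x,y)$, which is pendant or equal to $N$, and $P\up\{a\}=(N|\{a,x,y\})\up\{a\}$ for all $a\in A(x,y)$.
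\end{lemma}
\begin{proof}
The trinet on $\{x,y,z\}$ shows whether $\lsa(x,y)$ is above $z$ and whether it is a stable ancestor of~$z$. If $\{x,y\}$ is closed, then $\lsa(x,y)$ is a stable ancestor of all leaves below it, so it is the root of $N$ or of a pendant subnetwork. The formula follows from Observation~\ref{obs}(b), as $\lsa(a,x,y)$ is the root of~$P$. Conversely, let $A$ be $X$ or the leaf set of a pendant subnetwork, with $|A|\geq2$. Any $x,y\in A$ with $\lsa(x,y)=\lsa(A)$ form a closed pair with $A(x,y)=A$.
\end{proof}

We say that a leaf $b$ \emph{follows} a leaf $a$ if there are tree vertices $p,q$ and arcs $(p,a)$, $(p,q)$ and $(q,b)$.

\begin{lemma}\label{lem:follow}
Let $a,b$ be distinct leaves, and let $Z$ be the set of leaves $z$ such that $b$ follows $a$ in the trinet $N|\{a,b,z\}$. Then $b$ follows $a$ in $N$ if and only if
\begin{itemize}
\item[(i)] $Z\neq\emptyset$, and $\{a,b\}$ is a cherry of $N|\{a,b,z\}$ for every $z\notin Z\cup\{a,b\}$; and
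\item[(ii)] for all distinct $z,z'\in Z$, the parent of $b$ in $N|\{b,z,z'\}$ is above both $z$ and~$z'$.
\end{itemize}
\end{lemma}
\begin{proof}
If $b$ follows $a$, then by Lemma~\ref{lem:survive}(b), $Z$ is the set of leaves below the sibling of $b$, and (i) and (ii) hold.

Conversely, assume (i) and (ii), and let $p=\lsa(a,b)$. By (i), no trinet containing $a$ and $b$ has a reticulation below $p$ and above $\{a,b\}$. By Lemma~\ref{lem:survive}(c), neither has~$N$. So the paths from $p$ to $a$ and to $b$ are unique, and they meet only in~$p$. Each inner vertex $w$ of these paths has a child that is not above $\{a,b\}$. Let $Z_w$ be the set of leaves below this child. By Lemma~\ref{lem:survive}(b), $w$ belongs to $N|\{a,b,z\}$ exactly when $z\in Z_w$. Now (i) shows that the path to $a$ has no inner vertex, that the path to $b$ has at least one, and that the sets $Z_w$ partition~$Z$. Let $w$ be the parent of $b$, and suppose that there is another inner vertex~$w'$. For $z\in Z_w$ and $z'\in Z_{w'}$, the parent of $b$ in $N|\{b,z,z'\}$ is $w$, which is not above~$z'$. This contradicts~(ii).
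\end{proof}

\section{Constructing a level-$k$ network from a dense set}\label{sec:alg}

\subsection{Outline}

Let $\cN$ be a dense set of networks on~$X$. Until the proof of Theorem~\ref{thm:fpt} we assume that $\cN$ has a solution. If $|X|\leq3$, the solution is a member of~$\cN$. Otherwise there may be many solutions, but they all have the same trinets, which we obtain by restricting members of~$\cN$. By Section~\ref{sec:read}, they therefore have the same tails, the same closed pairs and the same relation ``follows''. We use these features to simplify $\cN$ without losing or gaining solutions:
\begin{description}
\item[1] we remove the tails and split off a lowest biconnected component (see Section~\ref{sec:split});
\item[2] we shorten the chains of leaves on this component until fewer than $9k$ taxa remain (see Section~\ref{sec:chain});
\item[3] we solve the resulting instance by exhaustive search and continue with the rest of the network (see Section~\ref{sec:together}).
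\end{description}

\subsection{Cutting along cut-arcs}\label{sec:split}

Let $P$ be the tail of a leaf $x$, computed by Lemma~\ref{lem:tail}. By Observation~\ref{obs}(c), each member of $\cN$ that contains $x$ has a copy of $P$ as a pendant subnetwork. This copy is identified by its size, because the pendant subnetworks containing $x$ are nested. Replace it by the leaf $x$ in each such member. By Observation~\ref{obs}(c) again, $Q\mapsto Q\circ P$ is a bijection from the solutions of the new dense set to those of~$\cN$. We call this \emph{removing the tail} of~$x$.

For larger pendant subnetworks we need an outgroup. For a network $P$, let $P^+$ consist of a new root whose children are the root of $P$ and a new leaf~$o$. Note that $P^+|(Z\cup\{o\})=(P\up Z)^+$.

\begin{lemma}\label{lem:split}
Let $\{x,y\}$ be a closed pair with $A=A(x,y)\neq X$. In polynomial time we can compute dense sets $\cN_1$ on $(X\setminus A)\cup\{\alpha\}$ and $\cN_2$ on $A\cup\{o\}$ such that $(Q,P)\mapsto Q\circ P$ is a bijection from the pairs in which $Q$ is a solution of $\cN_1$, $P$ is recoverable and $P^+$ is a solution of $\cN_2$, to the solutions of~$\cN$. The total size of $\cN_1$ is at most that of~$\cN$.
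\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closed}, each solution is uniquely of the form $N=Q\circ P$ with $P$ a recoverable network on~$A$. Put the members of $\cN$ that avoid $A$ in $\cN_1$, and those whose leaves all lie in $A$ in~$\cN_2$.

Let $M$ be any other member, let $Y=\cL(M)$ and choose $a\in Y\cap A$. By Observation~\ref{obs}(c), $M=M_1\circ M_2$, where $M_1$ is equivalent to $Q|((Y\setminus A)\cup\{\alpha\})$ and $M_2$ to $P\up(Y\cap A)$. We claim that this decomposition can be computed and does not depend on~$N$. The pendant subnetworks $R$ of $M$ with leaf set $Y\cap A$ are nested. If one of them is larger than $R$, it has the form $S\circ R$, where $S$ is a one-leaf network with more than one vertex. Then $(S\circ R)\up\{a\}=S\circ(R\up\{a\})$ has more vertices than $R\up\{a\}$. Hence $M_2$ is the unique $R$ for which $R\up\{a\}$ has as many vertices as $P\up\{a\}$. This number is given by Lemma~\ref{lem:closed}, which proves the claim.

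Put $M_1$ in $\cN_1$ and $M_2^+$ in~$\cN_2$. Both sets are dense because $\cN$ is. For every solution $Q\circ P$, the networks $Q$ and $P^+$ are solutions of $\cN_1$ and~$\cN_2$. The converse follows from Observation~\ref{obs}(c).
\end{proof}

\subsection{Shortening chains}\label{sec:chain}

\begin{lemma}\label{lem:kernel}
Suppose that $\cN$ has a solution with no cherry and at most $k$ reticulations, where $k\geq1$. In polynomial time we can compute a dense set $\cN'$ on fewer than $9k$ taxa whose solutions are in bijection with those of~$\cN$. The bijection preserves the number of reticulations and is computable in polynomial time.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:follow}, search for leaves $a,b,c$ such that $b$ follows $a$ and $c$ follows~$b$. If they exist, change each member $M$ that contains $b$ as follows. If $a\notin\cL(M)$, rename $b$ as~$a$. Otherwise, if $c\notin\cL(M)$, rename $b$ as~$c$. Otherwise, delete $b$ and suppress its parent. The result $\cN^-$ is a dense set on $X\setminus\{b\}$.

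For a network $N$ in which $b$ follows $a$ and $c$ follows $b$, let $N^-$ be obtained by deleting $b$ and suppressing its parent. The map $N\mapsto N^-$ is a bijection onto the networks on $X\setminus\{b\}$ in which $c$ follows~$a$. It preserves recoverability and the number of reticulations, and it creates no cherry. We also obtain $N^-$ from $N$ by removing $a$ and renaming $b$ as $a$, or by removing $c$ and renaming $b$ as~$c$. If $a,b,c\in Y$, then $N|Y$ is obtained from $N^-|(Y\setminus\{b\})$ by attaching $b$ to the arc between the parents of $a$ and~$c$. A member of $\cN$ containing $a,b,c$ is obtained from its modified version in the same way, because $\cN$ has a solution. Therefore $N$ displays $\cN$ if and only if $N^-$ displays~$\cN^-$. By Lemma~\ref{lem:follow}, $c$ follows $a$ in every solution of $\cN^-$, since it does so in one. So we have a bijection between the solutions.

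Repeat this until no such $a,b,c$ exist. Consider a solution of the final set with $n$ leaves, $r\leq k$ reticulations and no cherry. Let $t\leq r$ be the number of leaves whose parent is a reticulation, and mark the $n-t$ parents of the other leaves. There are $r+t-1\leq 2k-1$ unmarked tree vertices. The marked vertices induce disjoint paths with at most two vertices each. Each of these paths is left by an arc into a reticulation or an unmarked tree vertex, and there are at most $4k-1$ such arcs. Hence $n\leq k+2(4k-1)<9k$.
\end{proof}

\subsection{The algorithm}\label{sec:together}

\begin{theorem}\label{thm:fpt}
Let $\cN$ be a dense set of networks of total size $s$, and let $k\geq2$. In time $2^{O(k\log k)}s^{O(1)}$ we can decide whether a level-$k$ network displays $\cN$, construct one if so, and count the level-$k$ solutions of~$\cN$.
\end{theorem}
\begin{proof}
First assume that a level-$k$ solution exists. We proceed in rounds. If $|X|\leq3$, we read off the solution and stop. Otherwise we remove all tails and choose a closed pair $\{x,y\}$ for which $A=A(x,y)$ is minimal under inclusion.

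In any solution, let $P$ be the network below $\lsa(x,y)$. A pendant subnetwork of $P$ cannot have leaf set $A$, because $P$ is recoverable. By Lemma~\ref{lem:closed} and minimality, it has only one leaf, and so it is trivial. Thus every cut-arc of $P$ enters a leaf. It follows that the level of $P$ equals its number of reticulations, and that neither $P$ nor $P^+$ has a cherry if $|A|\geq3$.

If $A=X$, we apply Lemma~\ref{lem:kernel} to~$\cN$. A network with fewer than $9k$ leaves and at most $k$ reticulations has fewer than $20k$ vertices, each with at most two children. So we can list all $2^{O(k\log k)}$ such networks, keep one copy of each solution, and stop.

If $A\neq X$, we apply Lemma~\ref{lem:split}. We list the solutions of $\cN_2$ with at most $k$ reticulations in the same way, or directly if $|A|=2$. We keep those of the form $P^+$ with $P$ recoverable, and we start a new round with~$\cN_1$.

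There are at most $|X|$ rounds. By the bijections above, the level-$k$ solutions correspond to the ways of choosing one network from each list. This gives their number, and it gives one of them explicitly.

Now let $\cN$ be an arbitrary dense set. We run the same procedure. We reject if a step cannot be carried out, if $9k$ or more taxa remain after shortening chains, or if a list is empty. Otherwise we obtain a network, and we test whether it is a level-$k$ solution. If it is, then our assumption was true and the count is correct. If it is not, then no level-$k$ solution exists.
\end{proof}

The theorem compares a network only with others of level at most~$k$. This restriction can be lifted.

\begin{corollary}\label{cor:enc}
Fix $m\geq3$. Given a recoverable level-$k$ network $N$ of size $s$, where $k\geq2$, we can decide in time $2^{O(k^3\log k)}s^{O(1)}$ whether $N$ is encoded by its $m$-nets.
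\end{corollary}
\begin{proof}
Apply the reductions above to the $m$-nets of~$N$. They do not depend on $k$ and are valid for solutions of any level. The tails, and the parts read from instances on at most three taxa, are the same in all solutions. Every other instance that we reach has fewer than $9k$ taxa and a solution with at most $k$ reticulations. Its binets thus have at most $k$ reticulations each. By Lemma~\ref{lem:survive}(c), all its solutions have at most $k\binom{9k}{2}<41k^3$ reticulations. So every solution is level-$41k^3$, and we can count them by Theorem~\ref{thm:fpt}.
\end{proof}

\section{Complexity of constructing a network from all its $m$-nets}\label{sec:hard}

Fix $m\geq2$. We will store each Boolean variable in a ring that is either twisted or not. The twist is only visible from sets of leaves that lie below all parts of the ring, and the only such sets of size $m$ will correspond to constraints. From such a set, the rings of the variables in the constraint look interchangeable. The $m$-net therefore shows that exactly one of them is twisted, but not which one.

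\subsection{Exact-one systems}

We use a variant of exact satisfiability~\cite{schaefer}. A \emph{system} consists of a set $V$ of variables and a collection of subsets of $V$ of size 1, 2 or 4, called \emph{constraints}, whose union is~$V$. Each constraint has colour 1, 2 or~3. Constraints of the same colour are disjoint, and those of size 4 have colour~1. An assignment $\sigma:V\to\{0,1\}$ \emph{satisfies} a constraint $C$ if $\sigma(v)=1$ for exactly one $v\in C$.

\begin{lemma}\label{lem:system}
Given a Boolean circuit of size $g$, we can construct in polynomial time a system with $O(g)$ variables whose satisfying assignments are in bijection with those of the circuit. The bijection is computable in polynomial time in both directions.
\end{lemma}
\begin{proof}
We may assume that all gates are two-input NOR gates and that every input feeds some gate. Introduce a variable $\zeta$ with the equation $\bar\zeta=1$, where a bar denotes negation, and an equation saying that the output is~1. For a gate with inputs $p,q$, introduce variables $t_{00},t_{01},t_{10},t_{11}$, of which $t_{00}$ is the output of the gate, and the equations
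\[
t_{00}+t_{01}+t_{10}+t_{11}=1,\qquad t_{10}+t_{11}+\bar p+\zeta=1,\qquad t_{01}+t_{11}+\bar q+\zeta=1
\]
over the integers. They force $t_{pq}$ to be 1 and the other three to be~0.

Replace each occurrence of a literal by a new variable. The equations become disjoint constraints, which get colour~1. List the occurrences of each old variable in some order. Join two consecutive occurrences by a constraint of size two if they have opposite signs. If they have the same sign, join both to a further new variable by such constraints. These constraints form disjoint paths, which we colour alternately 2 and~3.
\end{proof}

\subsection{The networks $N_\sigma$}

Consider a system with $|V|\geq 2$. Let $E=\{1,\ldots,m\}^3$. Arrange $E$ in a cycle in any way, and fix $e^*\in E$. For $p=(v,e)\in V\times E$, we obtain $p^+$ and $p^-$ by replacing $e$ by its successor and its predecessor. Let $E_{j,i}$ be the set of the $m^2$ elements of $E$ whose $j$-th coordinate is~$i$. For every assignment $\sigma$, satisfying or not, we build a network $N_\sigma$ from the top down.

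\emph{The top tree.} Take a rooted binary tree $T_V$ on $V$ in which each constraint of size 4 is the leaf set of a balanced subtree. Then $T_V$ induces a balanced tree on every constraint. Replace each leaf of $T_V$ by a copy of one fixed rooted binary tree on~$E$. This gives a tree $T$ on $V\times E$. Give each $p\in V\times E$ two children, a leaf $z_p$ and a vertex $s_p$, and give $s_p$ two children $s_p^0$ and~$s_p^1$.

\emph{The rings.} For each $p\in V\times E$ add three reticulations $a_p^0,a_p^1,r_p$, which we call \emph{link}~$p$. The parents of $r_p$ are $a_p^0$ and~$a_p^1$. The parents of $a_p^i$ are $s_p^i$ and $s_{p^+}^i$ if the link is \emph{straight}, and $s_p^i$ and $s_{p^+}^{1-i}$ if it is \emph{twisted}. Link $(v,e)$ is twisted exactly when $\sigma(v)=1$ and $e=e^*$. The links $(v,e)$ with $e\in E$ form the \emph{ring} of~$v$.

\emph{The outlets.} For $p=(v,e)$, add a path from $r_p$ to a new leaf~$y_p$. It has one inner vertex $w_{p,C}$ for each constraint $C$ containing $v$, in order of colour.

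\emph{The funnels.} For each constraint $C$, of colour $j$ say, and each $i\in\{1,\ldots,m\}$, add a leaf $c_{C,i}$. We say that this leaf \emph{uses} the links in $C\times E_{j,i}$. Connect the vertices $w_{p,C}$ of these links to $c_{C,i}$ by a \emph{funnel}, that is, a binary tree directed towards $c_{C,i}$ whose inner vertices are new reticulations. To fix its shape, choose one such tree on $E_{j,i}$, take a copy of it for each $v\in C$, and join the copies according to the balanced tree that $T_V$ induces on~$C$.

Each $N_\sigma$ is a recoverable network with $O(|V|)$ vertices. Its leaf set $X$ does not depend on~$\sigma$. Every leaf is below fewer than $16m^2$ reticulations. We will use three properties.

\begin{itemize}
\item[(P1)] If directions are ignored, the arcs entering the vertices $a_p^i$ of the ring of $v$ form two cycles if $\sigma(v)=0$, and one cycle if $\sigma(v)=1$.
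\item[(P2)] Exchanging the superscripts of the $s_p^i$ and of the $a_p^i$ switches each of the links $p^-$ and $p$ between straight and twisted. So a twist can be moved along its ring, and two twists cancel.
\item[(P3)] For $|S|\geq2$, the network $N_\sigma|S$ equals $N_\sigma\up S$ and contains all reticulations above~$S$.
\end{itemize}

To see (P3), note that a link $p$ is above $S$ either entirely or not at all. If it is, then both children of $s_p$ and of $s_{p^+}$ are above $S$, so suppressing vertices creates no parallel arcs into~$a_p^i$. It creates none into $r_p$, and none into a funnel, whose incoming paths start at different links. Finally, the only tree vertices below a reticulation are the $w_{p,C}$, and none of these is a stable ancestor of two leaves. So no reticulation is above $\lsa(S)$.

For a constraint $C$, let $S_C=\{c_{C,1},\ldots,c_{C,m}\}$. We define a complete set $\cN$ of $m$-nets on~$X$. Its member on $S_C$ is $N_\tau|S_C$, where $\tau$ is any assignment that satisfies the single constraint~$C$. Its member on any other set $S$ of size $m$ is $N_\tau|S$ with $\tau$ identically~0. Each member has fewer than $16m^3$ reticulations, and $\cN$ can be computed in polynomial time.

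\begin{lemma}\label{lem:complete}
The network $N_\sigma$ displays the member of $\cN$ on $S_C$ if and only if $\sigma$ satisfies~$C$. It displays all members that are not on such a set.
\end{lemma}
\begin{proof}
Suppose that $|S|=m$ and that all $m^3$ links in the ring of some variable $v$ are above~$S$. A leaf $c_{C,i}$ is below $m^2$ of these links if $v\in C$, and every other leaf is below at most one. So $S$ consists of leaves $c_{C,i}$ with $v\in C$ whose sets $E_{j,i}$ are pairwise disjoint. Two such sets with different $j$ intersect, and $v$ lies in at most one constraint of each colour. Hence $S=S_C$ for some~$C$. For any other $S$, we can use (P2) to move each twist to a link that is not above~$S$. So $N_\sigma|S$ does not depend on~$\sigma$.

The network $N_\sigma|S_C$ consists of the part of the top tree above $C\times E$, the rings of the variables in $C$, and $m$ funnels. By construction, each automorphism of the balanced tree on $C$ permutes the parts that belong to the different variables, and it is an equivalence once the values of $\sigma$ are permuted accordingly. These automorphisms are transitive on~$C$. So all assignments that satisfy $C$ give equivalent $m$-nets. Conversely, the $a_p^i$ are exactly the reticulations with no other reticulation above them. By (P1), the arcs entering them in $N_\sigma|S_C$ form $2|C|-\sum_{v\in C}\sigma(v)$ cycles. So no other assignment gives an equivalent $m$-net.
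\end{proof}

\subsection{There are no other solutions}

Let $N$ be an arbitrary solution of~$\cN$. For $2\leq|S|\leq m$, the restriction $N|S$ is equivalent to $N_\tau|S$ for some $\tau$, which we call its \emph{model}. We have to show that the models fit together in the intended way.

\begin{lemma}\label{lem:noloss}
For $|S|\geq2$, the restriction $N|S$ contains every reticulation of $N$ above~$S$. In particular, no arcs are merged when it is formed.
\end{lemma}
\begin{proof}
Fix a leaf $x$. Let $R$ be the set of reticulations of $N\up\{x\}$, and let $R_y$ be the set of reticulations above $x$ in $N|\{x,y\}$. By (P3) for the model, $|R_y|$ does not depend on $y$, and all of $R_y$ belongs to $(N|\{x,y\})\up\{x\}$. By Observation~\ref{obs}(b), $R_y\subseteq R$, with equality when $\lsa(x,y)$ is the root. So $R_y=R$ for all~$y$. By Lemma~\ref{lem:survive}(c), $R$ contains every reticulation above~$x$. The lemma follows, since $N|S$ contains the vertices of its binets.
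\end{proof}

Consequently, the number of reticulations above a given reticulation, counting itself, is the same in $N$ as in any restriction that contains it. We call the reticulation \emph{upper}, \emph{middle} or \emph{lower} if this number is 1, 3 or larger. In the models these are the $a_p^i$, the $r_p$ and the funnel vertices, respectively, and no other number occurs.

We can now give names to reticulations of~$N$. Exactly three of them are above~$y_p$. One is middle, and we call it~$r_p$. The other two are upper and lie above $r_p$, and we call them $a_p^0$ and $a_p^1$ in either order. The binets $N|\{y_p,y_q\}$ show that these triples are disjoint for $p\neq q$. For a leaf $c=c_{C,i}$, the binets $N|\{c,y_p\}$ show that the triple of $p$ is above $c$ whenever $c$ uses~$p$. By counting, no other upper or middle reticulation is above~$c$. No reticulation is above a leaf~$z_p$. So all upper and middle reticulations have been named. Finally, the binets show that each lower reticulation is above exactly one leaf, which is some~$c_{C,i}$.

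\begin{lemma}\label{lem:sound}
If $\cN$ has a solution $N$, then the system has a satisfying assignment~$\sigma$.
\end{lemma}
\begin{proof}
For a set $W$ of middle reticulations, let $G(W)$ be the graph formed by the vertices above $W$, after suppressing vertices of indegree and outdegree one and deleting any initial path. By Lemma~\ref{lem:noloss}, we get the same graph from $N$ as from any restriction containing~$W$. Call middle reticulations $r\neq r'$ \emph{adjacent} if, in $G(\{r,r'\})$, an upper reticulation above $r$ and an upper reticulation above $r'$ have a common parent. In a model, this happens exactly for consecutive links of a ring. The binet $N|\{y_p,y_{p^+}\}$ therefore shows that $r_p$ and $r_{p^+}$ are adjacent in~$N$.

For $v\in V$, let $W_v=\{r_{(v,e)}:e\in E\}$. The middle reticulations of $N|S_C$ are those in the sets $W_v$ with $v\in C$. Each $W_v$ has $m^3$ elements and is connected under adjacency. So an equivalence from $N|S_C$ to its model maps $W_v$ onto the middle reticulations of one ring. By (P1), the arcs entering upper reticulations in $G(W_v)$ form one or two cycles. Put $\sigma(v)=1$ in the first case and $\sigma(v)=0$ in the second. This definition does not refer to~$C$. In the model of $N|S_C$ exactly one ring is twisted, so $\sigma$ satisfies~$C$.
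\end{proof}

\begin{lemma}\label{lem:rigid}
If $m\geq3$, then $\sigma\mapsto N_\sigma$ is a bijection from the satisfying assignments of the system to the solutions of~$\cN$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:complete}, the map takes satisfying assignments to solutions. It is injective, because (P1) recovers $\sigma(v)$ from the restriction of $N_\sigma$ to the leaves~$y_{(v,e)}$. By Lemma~\ref{lem:complete} again, it remains to show that any solution $N$ is equivalent to $N_\sigma$ for some assignment~$\sigma$.

Call an arc of $N$ an \emph{end arc} if it enters a reticulation or a leaf. Walking upwards from it through tree vertices, we reach a reticulation or the root, which is its \emph{source}. The paths so traversed from the end arcs with a given source form a tree, and these trees partition the arcs of~$N$. By Lemma~\ref{lem:noloss}, the restriction $N|S$ shows the sources of the end arcs above $S$, and the subtrees that these arcs span. We determine $N$ from the bottom up.

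First consider a leaf $c=c_{C,i}$. A vertex below a lower reticulation above $c$ has no leaf other than $c$ below it, so it is not suppressed in a binet containing~$c$. Such a binet therefore shows that the lower reticulations above $c$ form a funnel in~$N$. It also shows that the arcs entering this funnel have as sources the vertices $r_p$ of the links used by $c$, each exactly once. The trinet on $\{c,y_p,y_q\}$ gives the distance to $c$ from the vertex where the paths from $r_p$ and $r_q$ meet. These distances determine a rooted tree with labelled leaves. So the funnel is the same as in~$N_\sigma$.

Next, the binets show that the arcs entering $r_p$ have sources $a_p^0$ and $a_p^1$, that the arc entering $y_p$ has source $r_p$, and that the arcs entering the $a_p^i$ and the $z_p$ have the root as source. We now know the sources of all end arcs. The tree of $a_p^i$ has only one end arc, so it is a single arc into~$r_p$. The tree of $r_p$ has one end arc into $y_p$ and one into the funnel of each leaf that uses~$p$. For two such leaves $c,c'$, the trinet on $\{y_p,c,c'\}$ shows that their paths leave the path from $r_p$ to $y_p$ at different vertices, in order of colour. So this tree is also the same as in~$N_\sigma$.

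It remains to determine the tree of the root. The trinets on the leaves $z_p$ show that these leaves span a subdivision of~$T$. Fix~$p$. In the binet on $\{z_p,y_p\}$, the sibling of $z_p$ has one arc into $a_p^0$ and one into~$a_p^1$. This singles out two end arcs of~$N$. The binet on $\{z_p,y_{p^-}\}$ similarly singles out two end arcs, entering $a_{p^-}^0$ and~$a_{p^-}^1$. The trinets on $\{z_p,y_p,z_q\}$ and $\{z_p,y_{p^-},z_q\}$, for all $q\neq p$, show that the paths to these four arcs branch off from the subdivided arc of $T$ that ends in~$z_p$. In particular, the sets of four arcs for different $p$ are disjoint. By counting, they contain all arcs entering upper reticulations. So $T$ is continued below each of its leaves $p$ by a subtree whose end arcs are these four and the arc into~$z_p$.

The shape of this subtree is shown by the trinet on $\{z_p,y_{p^-},y_p\}$. The sibling of $z_p$ has two children, and each of them has one arc into link $p^-$ and one into link~$p$. Call the child that is a parent of $a_p^i$ by the name~$s_p^i$. Then $N$ is built exactly like the networks $N_\sigma$, except that any link may be twisted. By (P2), it is equivalent to one of them.
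\end{proof}

\subsection{Consequences}

The Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $g$ clauses cannot be decided in time $2^{o(g)}$~\cite{IPZ}.

\begin{theorem}\label{thm:np}
Fix $m\geq2$. It is NP-complete to decide whether a complete set of $m$-nets is displayed by a network, even if each $m$-net has fewer than $16m^3$ reticulations. Under ETH, it cannot be decided in time $2^{o(k)}s^{O(1)}$ whether such a set of size $s$ is displayed by a level-$k$ network. For $m\geq3$, counting its solutions is $\#$P-hard.
\end{theorem}
\begin{proof}
Membership in NP is Lemma~\ref{lem:small}. Given a circuit of size $g$, construct a system by Lemma~\ref{lem:system}, and from it the set~$\cN$. If the circuit is satisfiable, then by Lemma~\ref{lem:complete} there is a solution with $O(g)$ reticulations, and so of level $O(g)$. If it is not, then by Lemma~\ref{lem:sound} there is no solution of any level. This proves the first two statements. For $m\geq3$ the reduction preserves the number of solutions, by Lemma~\ref{lem:rigid}.
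\end{proof}

\begin{theorem}\label{thm:enc}
Fix $m\geq3$.
\begin{itemize}
\item[(a)] It is coNP-complete to decide whether a recoverable network is encoded by its $m$-nets.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm reconstructs from its $m$-nets every network that is encoded by them.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{lem:survive}(c), any recoverable network with the same $m$-nets as $N$ has size polynomial in that of~$N$. So the problem is in coNP. Given a circuit $\varphi(x_1,\ldots,x_n)$, consider
\[
(x_0\wedge\varphi)\vee(\bar x_0\wedge\bar x_1\wedge\cdots\wedge\bar x_n).
\]
This circuit is satisfied by the all-zero input, and by another input exactly when $\varphi$ is satisfiable. Let $\sigma$ be the assignment of the associated system that corresponds to the all-zero input. By Lemma~\ref{lem:rigid}, $N_\sigma$ is encoded by its $m$-nets if and only if $\varphi$ is unsatisfiable.

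(b) If a formula has exactly one satisfying assignment, then $\cN$ is the set of $m$-nets of an encoded network $N_\sigma$, and $\sigma$ can be read from this network by~(P1). So an algorithm as in (b) would find the satisfying assignment of every uniquely satisfiable formula in polynomial time. By the theorem of Valiant and Vazirani~\cite{VV}, this implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

We finish with a consequence that needs no complexity assumption. A complete set of triplets is displayed by a tree as soon as this holds for its restrictions to four taxa. No criterion of this kind exists for networks.

\begin{corollary}
For all $m\geq2$ and $t\geq m$, there is a complete set of $m$-nets that is not displayed by any network, although for every set of $t$ taxa the $m$-nets on those taxa are.
\end{corollary}
\begin{proof}
Take the system whose constraints are the edges of a cycle of odd length greater than $t$, properly coloured with three colours. It is unsatisfiable, so $\cN$ has no solution by Lemma~\ref{lem:sound}. Any $t$ taxa avoid some set~$S_C$. Choose $\sigma$ to satisfy all other constraints and apply Lemma~\ref{lem:complete}.
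\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that constructing a binary network from a dense set of subnetworks is fixed-parameter tractable in the level, and that it is NP-complete when the level is unrestricted. The same division holds for recognising encoded networks, by Corollary~\ref{cor:enc} and Theorem~\ref{thm:enc}. Density is essential for Theorem~\ref{thm:fpt}. As noted in~\cite{HIMSW}, the problem is NP-hard at level~1 if only the pairs of taxa are required to be covered.

Our bounds leave a gap between $2^{\Omega(k)}$ and $2^{O(k\log k)}$, which we have not been able to close. A first question is whether at most $2^{O(k)}$ recoverable networks with $k$ reticulations can share the same trinets. We have also made no attempt to minimise the size of the $m$-nets in Theorem~\ref{thm:np}. It would be interesting to know the smallest level of the input trinets, or binets, at which hardness begins.

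Finally, two extensions would bring these results closer to practice. One is to semi-directed networks, where subnetworks on four leaves take the place of trinets~\cite{quarnets}. The other is to inputs in which a few subnetworks have been estimated incorrectly.

\begin{thebibliography}{99}

\bibitem{aho} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski and J.~D. Ullman, \emph{Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions}, SIAM J. Comput. \textbf{10} (1981), 405--421.

\bibitem{AS} B.~L. Allen and M.~Steel, \emph{Subtree transfer operations and their induced metrics on evolutionary trees}, Ann. Comb. \textbf{5} (2001), 1--15.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{quarnets} K.~T. Huber, L.~van Iersel, M.~Jones, V.~Moulton and L.~Veenema-Nipius, \emph{When are quarnets sufficient to reconstruct semi-directed phylogenetic networks?}, Bull. Math. Biol. \textbf{87} (2025), 136.

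\bibitem{HIMSW} K.~T. Huber, L.~van Iersel, V.~Moulton, C.~Scornavacca and T.~Wu, \emph{Reconstructing phylogenetic level-1 networks from nondense binet and trinet sets}, Algorithmica \textbf{77} (2017), 173--200; arXiv:1411.6804.

\bibitem{info} K.~T. Huber, L.~van Iersel, V.~Moulton and T.~Wu, \emph{How much information is needed to infer reticulate evolutionary histories?}, Syst. Biol. \textbf{64} (2015), 102--111.

\bibitem{HM} K.~T. Huber and V.~Moulton, \emph{Encoding and constructing 1-nested phylogenetic networks with trinets}, Algorithmica \textbf{66} (2013), 714--738.

\bibitem{IKMN} L.~van Iersel, S.~Kole, V.~Moulton and L.~Nipius, \emph{An algorithm for reconstructing level-2 phylogenetic networks from trinets}, Inform. Process. Lett. \textbf{178} (2022), 106300.

\bibitem{IM} L.~van Iersel and V.~Moulton, \emph{Trinets encode tree-child and level-2 phylogenetic networks}, J. Math. Biol. \textbf{68} (2014), 1707--1729.

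\bibitem{binets} L.~van Iersel, V.~Moulton, E.~de Swart and T.~Wu, \emph{Binets: fundamental building blocks for phylogenetic networks}, Bull. Math. Biol. \textbf{79} (2017), 1135--1154.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001), 512--530.

\bibitem{luks} E.~M. Luks, \emph{Isomorphism of graphs of bounded valence can be tested in polynomial time}, J. Comput. System Sci. \textbf{25} (1982), 42--65.

\bibitem{trilonet} J.~Oldman, T.~Wu, L.~van Iersel and V.~Moulton, \emph{TriLoNet: piecing together small networks to reconstruct reticulate evolutionary histories}, Mol. Biol. Evol. \textbf{33} (2016), 2151--2162.

\bibitem{schaefer} T.~J. Schaefer, \emph{The complexity of satisfiability problems}, Proc. 10th ACM Symposium on Theory of Computing, 1978, 216--226.

\bibitem{ST} C.~Semple and G.~Toft, \emph{Trinets encode orchard phylogenetic networks}, J. Math. Biol. \textbf{83} (2021), 28.

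\bibitem{TH} T.-H. To and M.~Habib, \emph{Level-$k$ phylogenetic networks are constructable from a dense triplet set in polynomial time}, Combinatorial Pattern Matching, LNCS 5577, 2009, 275--288.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. \textbf{47} (1986), 85--93.

\end{thebibliography}

\end{document}
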